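# When Is the Mutual Information of a Separately-Correlated Rician MIMO Channel Asymptotically Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outage analysis of MIMO links often replaces the mutual information by a Gaussian variable whose mean and variance come from the replica method. We determine exactly when this is legitimate for the separately-correlated Rician channel. No assumption is made on the numbers of antennas, the line-of-sight matrix, the correlation matrices or the SNR. One scalar $\varepsilon$, computed from the usual fixed-point equations, settles the question. If $-\ln\Delta$ is the replica variance, then the mutual information is asymptotically Gaussian, under some centering and scaling, if and only if $\varepsilon/(1-\Delta)\to0$. In that case the replica mean is always a valid centering, but the variance must be replaced by $-\ln(\Delta+\varepsilon)$. This also gives the exact range of validity of the replica prediction. The proofs do not use the replica method.

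## I. Introduction

Over a slowly fading multiple-input multiple-output (MIMO) channel, the outage probability is the distribution function of the mutual information. Exact expressions are rarely tractable when spatial correlation and a line-of-sight (LOS) component are both present, so Gaussian approximations are widely used.

Moustakas *et al.* [2] derived such an approximation for correlated Rayleigh fading by the replica method, and Hachem *et al.* [3] proved it. Taricco [1] extended the replica calculation to separately-correlated Rician fading. His main theorem asserts asymptotic Gaussianity at fixed SNR, for proportionally growing arrays whose correlation matrices have no dominant eigenvalue.

Dumont *et al.* [4] justified the mean. Hachem, Kharouf, Najim and Silverstein [5] proved the central limit theorem, also for non-Gaussian fading, and theirs is the closest rigorous result to ours. It requires proportional dimensions, fixed SNR, and bounded spectral norms of the normalized correlation and LOS matrices. The last requirement excludes the rank-one LOS matrix simulated in [1].

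Later work treats spiked means [6], non-Gaussian fading [7], [8], and non-separable correlation [9], [10]. These results give sufficient conditions in particular regimes. Other regimes behave differently. For example, Goodman's factorization [11] shows that the variance for an iid $n\times n$ Rayleigh channel tends to $\ln n+O(1)$ as the SNR grows, whereas the replica variance diverges.

The contributions of this paper are as follows.

- We give a necessary and sufficient condition for asymptotic Gaussianity of an arbitrary sequence of separately-correlated Rician channels.
- We give a closed-form variance that is correct whenever a Gaussian limit exists. It yields a necessary and sufficient condition for the formulas of [1].
- As part of the proof, we obtain a nonasymptotic error bound. Under exactly the hypotheses of [1], it is $O(1/n_R)$.

Three known ideas enter the proofs. The first is to follow a resolvent along characteristics under matrix Brownian motion [12], [13]. The second is to compare a log-determinant with a regularized one, as in [14]. The third is the heat-equation proof of determinant dualities, due to Grela [15] and to Liu and Zhang [16].

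### A. Notation

The Hermitian transpose of $X$ is $X^*$. The spectral norm is $\|X\|$ and the Schatten norms are $\|X\|_p$. We write $\det_2(I+X)=\det(I+X)e^{-\operatorname{tr}X}$. In block matrices, scalars stand for multiples of the identity. The standard normal distribution function is $\Phi$, and $\Rightarrow$ denotes convergence in law. The constants $c,C>0$ may change from line to line.

## II. MIMO channel model

The $n_R\times n_T$ channel matrix is
$$H=\bar H+R^{1/2}WT^{1/2}.$$
Here $\bar H$ is deterministic, $R$ and $T$ are nonzero nonnegative definite matrices, and $W$ has iid standard circular complex Gaussian entries. With unit noise power, the mutual information is
$$\mathcal I=\ln\det(I+HH^*).$$

### A. Normalizations

An input covariance $Q$, and hence the SNR, is absorbed by replacing $\bar H$ with $\bar HQ^{1/2}$ and $T$ with $Q^{1/2}TQ^{1/2}$. The *rescaling* $(R,T)\mapsto(cR,T/c)$ leaves $H$ unchanged.

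### B. Asymptotic setting

We consider an arbitrary sequence of triples $(\bar H,R,T)$, of arbitrary sizes, and omit the index. The setting of [1] is the special case
$$n_T\asymp n_R,\quad \operatorname{tr}R=n_R,\quad \operatorname{tr}T\asymp1,\quad \|\bar H\|_2^2=O(n_R),\quad \|R\|=O(1),\quad \|T\|=O(1/n_R).\tag{1}$$

## III. Channel mutual information and saddlepoint parameters

Put $\Sigma=\operatorname{diag}(R,T)^{1/2}$. Let $w,z>0$ be the unique solution (Appendix A) of
$$M=\begin{pmatrix}M_1&M_0\\-M_0^*&M_2\end{pmatrix}=\Sigma\begin{pmatrix}I+wR&\bar H\\-\bar H^*&I+zT\end{pmatrix}^{-1}\Sigma,\qquad z=\operatorname{tr}M_1,\quad w=\operatorname{tr}M_2.\tag{2}$$
Set
$$\alpha=\|M_1\|_2^2,\qquad\beta=\|M_2\|_2^2,\qquad\chi=\|M_0\|_2^2,\qquad\Delta=(1-\chi)^2-\alpha\beta.$$
The mean and variance predicted in [1] are
$$\mu=\ln\det\begin{pmatrix}I+wR&\bar H\\-\bar H^*&I+zT\end{pmatrix}-wz,\qquad\sigma^2=-\ln\Delta.$$
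We introduce
$$\varepsilon=\|M_0\|_4^4+\|M_1\|_4^2\|M_2\|_4^2,\qquad\sigma_*^2=-\ln(\Delta+\varepsilon).$$
The quantities $\mu,\Delta,\varepsilon$ are invariant under rescaling, and $0<\varepsilon\le1-\Delta<1$. The ratio $(1-\Delta)/\varepsilon$ can be read as an effective number of fluctuating modes.

## IV. Asymptotic Gaussianity

**Theorem IV.1.** *For any sequence of channels, the following are equivalent.*

(a) *There are constants $a_n>0$ and $b_n$ such that $(\mathcal I-b_n)/a_n\Rightarrow\mathcal N(0,1)$.*

(b) $\varepsilon/(1-\Delta)\to0$.

(c) *Eventually $\sigma_*>0$, and $(\mathcal I-\mu)/\sigma_*\Rightarrow\mathcal N(0,1)$.*

*In particular, the replica prediction $(\mathcal I-\mu)/\sigma\Rightarrow\mathcal N(0,1)$ holds if and only if*
$$\frac{\varepsilon}{1-\Delta}\to0\qquad\text{and}\qquad\frac{\ln(\Delta+\varepsilon)}{\ln\Delta}\to1 .$$

*Proof.* See Appendix J. ∎

When $\Delta$ is not too close to $0$ or $1$, the approximation has an explicit error. Define
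$$\vartheta=\max\Big\{\|M_0\|^2,\ \sqrt{\beta/\alpha}\,\|M_1\|^2,\ \sqrt{\alpha/\beta}\,\|M_2\|^2\Big\}.$$

**Theorem IV.2.** *There is an absolute constant $C$ such that every channel satisfies*
$$\sup_x\big|\mathbb P(\mathcal I\le\mu+\sigma x)-\Phi(x)\big|\le\frac{C\,\vartheta}{[\Delta(1-\Delta)]^{C}}.$$
*Under (1), the right-hand side is $O(1/n_R)$.*

*Proof.* See Appendix E. ∎

**Remark IV.1.** Under (b), the rate with outage probability $q\in(0,1)$ is $\mu+\sigma_*(\Phi^{-1}(q)+o(1))$. If (b) fails, no choice of mean and variance makes the Gaussian outage formula asymptotically exact.

## V. Analytic examples

### A. Uncorrelated Rayleigh fading

If $\bar H=0$ and $R,T$ are scalar, then $(1-\Delta)/\varepsilon=\sqrt{n_Rn_T}$. Whatever the SNR, Gaussianity therefore holds exactly when $n_Rn_T\to\infty$. A single receive antenna is allowed.

### B. Full-rank line of sight

Let $n_R=n_T=n\to\infty$, $R=I$, $T=(\rho/n)I$ and $\bar H=\sqrt{K\rho}\,I$. The Rice factor $K$ is fixed and $\rho=\rho_n\ge1$ is arbitrary. Let $x>0$ solve $x-\rho^{-1/2}=x/(x^2+K)$. Then (2) gives
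$$\Delta=\frac1{x\sqrt\rho}\Big(\frac1{x\sqrt\rho}+\frac{2x^2}{(x^2+K)^2}\Big),\qquad\varepsilon=\frac{x^4+K^2}{n(x^2+K)^4}\asymp\frac1n,\qquad1-\Delta\asymp1.$$
The limit is Gaussian at every SNR, but the range of the replica variance depends on $K$.

| Rice factor | $\Delta$ | $\sigma_*^2$, up to $O(1)$ | Replica prediction holds |
|---|---|---|---|
| $K<1$ | $\asymp\rho^{-1/2}$ | $\min\{\frac12\ln\rho,\ln n\}$ | iff $\limsup\ln\rho/\ln n\le2$ |
| $K=1$ | $\asymp\rho^{-2/3}$ | $\min\{\frac23\ln\rho,\ln n\}$ | iff $\limsup\ln\rho/\ln n\le3/2$ |
| $K>1$ | $\asymp1$ | $0$ | always |

### C. One missing line-of-sight mode

Take $K>1$ in the previous example and replace one diagonal entry of $\bar H$ by zero. The fixed-point equation becomes
$$x-\rho^{-1/2}=\frac1{nx}+\frac{n-1}{n}\,\frac{x}{x^2+K}.$$
Hence $x\asymp\rho^{-1/2}+n^{-1/2}$, $\varepsilon\asymp(nx^2)^{-2}+1/n$ and $1-\Delta\asymp1$. Gaussianity now holds if and only if $\rho=o(n)$. The LOS matrix alone can thus destroy the Gaussian limit, even without spatial correlation.

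## VI. Conclusions

The ratio $\varepsilon/(1-\Delta)$ decides whether the mutual information of a separately-correlated Rician channel is asymptotically Gaussian. Adding $\varepsilon$ inside the logarithm corrects the replica variance in every Gaussian regime. We have not identified the non-Gaussian limit laws, nor sought the best convergence rate when $\Delta$ tends to $0$ or $1$.

## Appendix

### A. Resolvent identities and uniqueness of the solution of (2)

For $a,b\ge0$, define
$$\hat Z=\begin{pmatrix}I+aR&H\\-H^*&I+bT\end{pmatrix},\qquad L(W;a,b)=\ln\det\hat Z,\qquad G(W;a,b)=\Sigma\hat Z^{-1}\Sigma.$$
Name the blocks of $G$ as in (2). Then $\mathcal I=L(W;0,0)$, $M=G(0;w,z)$ and $\mu=L(0;w,z)-wz$. Differentiation gives $\partial_aL=u:=\operatorname{tr}G_1>0$, $\partial_bL=v:=\operatorname{tr}G_2>0$, and
$$\partial_a(G_1,G_0,G_2)=(-G_1^2,-G_1G_0,G_0^*G_0),\qquad\partial_b(G_1,G_0,G_2)=(G_0G_0^*,-G_0G_2,-G_2^2).\tag{3}$$

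Put $D=\operatorname{diag}(a,b)$. If $R,T$ are invertible, then
$$G=(Z+\mathcal W+D)^{-1},\qquad Z=\begin{pmatrix}P&B\\-B^*&S\end{pmatrix},\qquad\mathcal W=\begin{pmatrix}0&W\\-W^*&0\end{pmatrix},$$
with $P=R^{-1}$, $S=T^{-1}$ and $B=R^{-1/2}\bar HT^{-1/2}$. Conversely, every such $Z$ with $P,S>0$ defines a channel. Its principal submatrices have the same form, and hence positive determinants. Thus $e^L$ is a polynomial in $a,b$ with nonnegative coefficients. By continuity, this also holds for singular $R,T$.

For $a,b>0$, let $N=D^{1/2}GD^{1/2}$. The Hermitian part of $\hat Z$ is $I+\Sigma D\Sigma$, so
$$E:=\tfrac12(N+N^*)-NN^*=D^{1/2}\Sigma\hat Z^{-1}(\hat Z^{-1})^*\Sigma D^{1/2}\ge0.\tag{4}$$
Also $E=\frac14-(N-\frac12)(N-\frac12)^*\le\frac14$. The blocks of $E$ are
$$E_1=N_1-N_1^2-N_0N_0^*,\qquad E_2=N_2-N_2^2-N_0^*N_0,\qquad E_0=N_1N_0-N_0N_2.$$
Write $A_i=\|N_i\|_2^2$ for $i=0,1,2$. For $i=1,2$, write $m_i=\operatorname{tr}N_i$ and $e_i=\operatorname{tr}E_i>0$. Put $A=A_1+A_2$ and $e=e_1+e_2$. Then
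$$m_i=A_i+A_0+e_i,\quad\|N\|\le1,\quad\|N_0\|\le\tfrac12,\quad N_0N_0^*\le N_1,\quad N_0^*N_0\le N_2,\quad\|E_0\|_2^2\le\tfrac e8.\tag{5}$$
The last bound follows from $2\|E_0\|_2^2\le\operatorname{tr}E^2\le e/4$.

Along the hyperbola $y\mapsto(ae^y,be^{-y})$, (3) gives
$$\partial_yN_1=E_1,\qquad\partial_yN_2=-E_2,\qquad\partial_yL=m_1-m_2,\qquad\partial_y^2L=e.\tag{6}$$
The coefficients of $a$ and $b$ in $e^L$ are positive. Hence
$$\Psi(W,r)=\min_{ab=r}L(W;a,b)$$
has a unique minimizer, which depends smoothly on $(W,r)$. There $m_1=m_2=:m$ and $\partial_r\Psi=m/r=:p$.

Take $W=0$, let a dot denote $d/d\ln r$ along the minimizer, and put $g=p-A_0/r=(A_i+e_i)/r$. By (3), $a\partial_am_1=m_1-A_1$, $b\partial_bm_2=m_2-A_2$ and $b\partial_bm_1=a\partial_am_2=A_0$. Differentiating $m_1=m_2$ yields
$$\frac{\dot a}a=\frac{e_2}e,\qquad\frac{\dot b}b=\frac{e_1}e,\qquad-\dot p=g-\frac{e_1e_2}{re}\in\Big[\frac g2,\,g\Big].\tag{7}$$
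So $p$ decreases strictly. It tends to $\infty$ as $r\to0$, since $p^2=uv/r$. It tends to $0$ as $r\to\infty$, since $m\le n_R$. Equation (2) says that $(w,z)$ is the minimizer at which $p=1$, so it has exactly one solution.

At that solution, $1-\chi=g$ and $\alpha\beta=A_1A_2/r^2$. With $\lambda=\chi+\sqrt{\alpha\beta}$, we obtain
$$\Delta\ge\frac{e_1e_2}{(wz)^2}>0,\qquad1-\lambda\ge\frac\Delta2,\qquad\varepsilon\le\chi+\alpha\beta\le1-\Delta\le2(\chi+\alpha\beta).\tag{8}$$

Uniqueness and the bounds $w\le\operatorname{tr}T$, $z\le\operatorname{tr}R$ make all parameters continuous in $(R,T)$. We may therefore perturb each channel negligibly and assume from now on that $R,T$ are invertible. We also drop the constant $\ln(\det R\det T)$ from $L$, $\mathcal I$ and $\mu$, so that $L=\ln\det(Z+\mathcal W+D)$.

### B. Integer moments

Let $U$ be a $\nu\times\nu$ matrix of iid standard complex Gaussians, and put
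$$\mathcal X(M)=(M\otimes I_\nu)\operatorname{diag}(I\otimes U,I\otimes U^*).$$

**Lemma B.1.** *For every integer $\nu\ge1$,*
$$\mathcal G_\nu:=\mathbb Ee^{\nu(\mathcal I-\mu)}=\mathbb E\,{\det}_2(I+\mathcal X(M)).\tag{9}$$
*For any matrix $M$ and any block-diagonal orthogonal projection $\Pi$ of rank $d\ge0$,*
$$|{\det}_2(I+\mathcal X(M))|\le(1+\|M\|\|U\|_2)^{d\nu}\exp\Big(d\sqrt\nu\,\|M\|\|U\|_2+\tfrac12\|M\Pi^\perp\|_2^2\|U\|_2^2\Big).\tag{10}$$

*Proof.* Let $f=\det[(Z+\mathcal W)\otimes I_\nu+\operatorname{diag}(I\otimes U,I\otimes U^*)]$. Derivatives of a determinant in its entries satisfy $\partial_{ij}\partial_{kl}\det=-\partial_{il}\partial_{kj}\det$. Consequently
$$\sum\partial_{W_{ij}}\partial_{\bar W_{ij}}f=\sum\partial_{U_{kl}}\partial_{\bar U_{kl}}f.$$
Exponentiating these commuting operators gives $\mathbb Ef(W,0)=\mathbb Ef(0,U)$. Every polynomial $h$ satisfies
$$\mathbb Eh(U,U^*)=\mathbb E\big[h(w+U,z+U^*)\,e^{-z\operatorname{tr}U-w\operatorname{tr}U^*-\nu wz}\big],$$
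as one checks on generating functions. Since $\operatorname{tr}\mathcal X=z\operatorname{tr}U+w\operatorname{tr}U^*$, this proves (9).

For (10), apply Hadamard's inequality in an orthonormal basis adapted to $\Pi\otimes I_\nu$. On its range use $\|(I+\mathcal X)x\|\le1+\|\mathcal X\|$. On the complement use $\|(I+\mathcal X)x\|\le\exp(\operatorname{Re}x^*\mathcal Xx+\frac12\|\mathcal Xx\|^2)$. ∎

Rescaling so that $\alpha=\beta$ gives $\|M\|_2^2=2\lambda$. Taking $d=0$, we get
$$\mathcal G_1\le(1-\lambda)^{-1}\le2/\Delta.\tag{11}$$

### C. A lower bound on the mean

**Lemma C.1.** *For every channel and every $r>0$, $\mathbb E\mathcal I\ge\Psi(0,r)-r-5$. In particular, $\mathbb E\mathcal I\ge\mu-5$.*

*Proof.* Let $W_t$ be a complex matrix Brownian motion with $W_1=W$. Its generator is $\mathcal A=\sum\partial_{W_{ij}}\partial_{\bar W_{ij}}$. Direct differentiation gives
$$\mathcal AL=uv,\qquad\sum|\partial_{W_{ij}}\partial_yL|^2=\frac{\|E_0\|_2^2}{ab}.$$
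Implicit differentiation of the minimizer, with (5) and (6), yields
$$\mathcal A\Psi(W,r)=\frac{m^2-\|E_0\|_2^2/e}{r}\ge\frac{m^2-1/8}{r}.$$
Put $s=1-t$ and $\kappa=sr$. The drift of $\Psi(W_t,s^2r)$ is then at least
$$\frac{(m-\kappa)^2-1/8}{s^2r}-r.$$

Stop at the first time $\mathcal T$ at which both $\kappa\le1/20$ and $m\le9/20$. This occurs before time $1$, because $m^2=s^2r\,uv$ and $G$ is bounded. While $\kappa\ge1/20$, the fraction above integrates to at least $-5/2$. Afterwards, and until $\mathcal T$, it is nonnegative. So the stopped process has mean at least $\Psi(0,r)-r-5/2$.

Nonnegativity of the coefficients of $e^L$ gives
$$e^{L(W;0,0)-L(W;a,b)}\ge1-m_1-m_2.$$
At time $\mathcal T$, the right-hand side is at least $1/10$. Finally, $L(W_t;0,0)$ is a submartingale, and $5/2+\ln10<5$. ∎

### D. Brownian interpolation

Define
$$G_t=G(W_t;(1-t)w,(1-t)z),\qquad X_t=L(W_t;(1-t)w,(1-t)z)+twz-L(0;w,z).$$
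Thus $G_t$ starts at $M$, $X_0=0$ and $X_1=\mathcal I-\mu$. We write $G$ for $G_t$, keeping the subscripts $0,1,2$ for its blocks. Let $\alpha_t,\beta_t,\chi_t$ be the squared Frobenius norms of $G_1,G_2,G_0$, and put $\xi=u-z$, $\zeta=v-w$.

The contraction rule for a block matrix $Y$ is
$$d\mathcal W\,Y\,d\mathcal W=-\operatorname{diag}(\operatorname{tr}Y_{22},\operatorname{tr}Y_{11})\,dt.$$
Itô's formula therefore gives
$$\begin{aligned}
dX&=\operatorname{tr}(G\,d\mathcal W)+\xi\zeta\,dt,\\
dG&=-G\,d\mathcal W\,G-G\operatorname{diag}(\zeta,\xi)G\,dt,\\
d\xi&=2\operatorname{Re}\operatorname{tr}(G_0^*G_1dW)+(\chi_t\xi-\alpha_t\zeta)\,dt,\\
d\zeta&=2\operatorname{Re}\operatorname{tr}(G_2G_0^*dW)+(\chi_t\zeta-\beta_t\xi)\,dt.
\end{aligned}\tag{12}$$
The martingale part $\mathcal M$ of $X$ has $d\langle\mathcal M\rangle=2\chi_t\,dt$.

The Itô corrections to $\alpha_t,\beta_t,\chi_t$ are $2\alpha_t\chi_t$, $2\beta_t\chi_t$ and $\chi_t^2+\alpha_t\beta_t$. Hence $\Gamma_t=\begin{pmatrix}\chi_t&\alpha_t\\\beta_t&\chi_t\end{pmatrix}$ satisfies
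$$d\Gamma=\Gamma^2dt+O\big((|\xi|+|\zeta|)\|G\|_3^3\big)dt+d\mathcal R,\qquad d\langle\mathcal R\rangle=O(\|G\|_6^6)\,dt,\tag{13}$$
where $\mathcal R$ is a martingale.

The unperturbed solution is $\bar\Gamma_t=\Gamma_0(I-t\Gamma_0)^{-1}$. Its diagonal entry $\bar\chi_t$ satisfies
$$\bar\chi_t\ge\chi+t\alpha\beta,\qquad\int_0^12\bar\chi_t\,dt=-\ln\det(I-\Gamma_0)=\sigma^2.$$
For $2\times2$ matrices, let $|\cdot|$ be the maximal absolute row sum. If $t_*>1$ and $s=t_*-t$, then
$$|\Gamma_0|\le1/t_*\quad\Longrightarrow\quad|\bar\Gamma_t|\le1/s.\tag{14}$$

### E. Proof of Theorem IV.2

Rescale so that $\alpha=\beta$. Then $\|M\|_2^2=2\lambda$ and $\|M\|^2\le4\vartheta$. Moreover, (14) applies with $t_*=\min\{2,1/\lambda\}\ge1+\Delta/2$. Write $\Lambda$ for any quantity of the form $C\Delta^{-C}$.

*Moment estimates.* Let $\mathcal T$ be the first time at which $|\xi|+|\zeta|+|\Gamma-\bar\Gamma|=1$, capped at $1$. Before $\mathcal T$, we have $|\Gamma|\le3/s$ and $\|G\|_2^2\le6/s$.

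Apply Itô's formula to $S_k=\operatorname{tr}(GG^*)^k$. By the contraction rule, each second-order term is a product of partial traces of two words in $G,G^*$. Their lengths are $l$ and $2k+2-l$, with $2\le l\le2k$. By Hölder's inequality, such a product is at most $\|G\|_2^2S_k$. The drift of $S_k$ is therefore at most $C_kS_k/s$, and its quadratic variation rate is at most $C_kS_k^2/s$. Gronwall's inequality gives, for fixed integers $k,j\ge1$,
$$\mathbb E\,S_k(t\wedge\mathcal T)^j\le\Lambda\,\|M\|_{2k}^{2kj}.\tag{15}$$

Now $\|M\|_4^4\le C\vartheta$, $\|M\|_6^6\le C\vartheta^2$ and $\|G\|_3^3\le\|G\|_2\|G\|_4^2$. Apply the Burkholder and Gronwall inequalities first to (12), then to (13). This gives
$$\Big\|\sup_{t\le\mathcal T}(|\xi|+|\zeta|)\Big\|_{L^4}\le\Lambda\vartheta^{1/2},\qquad\Big\|\sup_{t\le\mathcal T}|\Gamma-\bar\Gamma|\Big\|_{L^2}\le\Lambda\vartheta,\qquad\mathbb P(\mathcal T<1)\le\Lambda\vartheta.\tag{16}$$

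*Distribution functions.* Now let $\Lambda$ also absorb powers of $(1-\Delta)^{-1}$. We may assume $\vartheta\le1/2$. For $t_1\in[1/2,1]$, put
$$V_t=\vartheta^2+\int_t^{t_1}2\bar\chi\ \ge\ \vartheta^2+\frac{t_1-t}{\Lambda},\qquad f_t(x)=\Phi\Big(\frac{x_0-x}{\sqrt{V_t}}\Big).$$
The drift of $f_t(X_t)$ is $f_t'\,\xi\zeta+f_t''\,(\chi_t-\bar\chi_t)$. Using (16) and $|f_t'|\le V_t^{-1/2}$, we get
$$|\mathbb Ef_{t_1}(X_{t_1})-f_0(0)|\le\Lambda\vartheta\Big(1+\int_0^{t_1}\|f_t''(X_t)\|_{L^2}\,dt\Big).\tag{17}$$

The standard smoothing inequality says that Kolmogorov distance from a law with density at most $h$ is bounded by $C$ times the distance after convolving both laws with $\mathcal N(0,\vartheta^2)$, plus $Ch\vartheta$. So the right-hand side of (17) also bounds the distance of $X_{t_1}$ from $\mathcal N(0,\int_0^{t_1}2\bar\chi)$.

The estimate $|f_t''|\le1/V_t$ first shows that this distance is at most $\Lambda\vartheta\ln(1/\vartheta)\le\Lambda\vartheta^{1/2}$. Now take $t_1=1$. The function $(f_t'')^2$ has integral $O(V_t^{-3/2})$ and total variation $O(V_t^{-2})$. For $t\ge1/2$, the preliminary bound therefore gives
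$$\|f_t''(X_t)\|_{L^2}\le\Lambda\big(V_t^{-3/4}+\vartheta^{1/4}V_t^{-1}\big).$$
The integral in (17) is thus at most $\Lambda$, which proves the inequality.

*The setting (1).* Put $n=n_R$ and rescale so that $\|R\|,\|T\|=O(n^{-1/2})$. Then $\operatorname{tr}R,\operatorname{tr}T\asymp\sqrt n$, $\|M\|=O(n^{-1/2})$ and $w,z=O(\sqrt n)$.

We have $M_1=R^{1/2}Y^{-1}R^{1/2}$ with $Y=I+wR+\bar H(I+zT)^{-1}\bar H^*\le CI+\bar H\bar H^*$. By Cauchy–Schwarz,
$$z\ge(\operatorname{tr}R)^2/\operatorname{tr}(RY)\ge c\sqrt n.$$
Likewise $w\ge c\sqrt n$. Hence $\alpha,\beta\asymp1$ and $\vartheta=O(1/n)$. By (4), $e_1\ge w\alpha/\|R\|\ge cn$, and likewise $e_2\ge cn$. Now (8) bounds $\Delta$ and $1-\Delta$ from below. ∎

### F. Vanishing variance

**Lemma F.1.** *If $\Delta\to1$, then (a), (b) and (c) of Theorem IV.1 are equivalent.*

*Proof.* Here $\sigma^2\sim1-\Delta\sim2\chi+\alpha\beta$ and $\lambda=O(\sigma)$. Use the scaling and stopping time of Appendix E. Since $\vartheta\le\lambda$, (16) gives $\mathbb P(\mathcal T<1)\to0$.

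By (15) with $k=1$, the stopped process has $\|G\|_2=O(\lambda^{1/2})$ in every $L^j$. In the same sense, (12) gives successively
$$\xi,\zeta=O(\lambda),\qquad\|G_t-M\|_2=O(\lambda),\qquad\|G_t-M+M\mathcal W_tM\|_2=O(\lambda^{3/2}).$$
Therefore
$$\mathcal I-\mu=\operatorname{tr}(M\mathcal W)-\tfrac12\big[\operatorname{tr}(M\mathcal W)^2-\mathbb E\operatorname{tr}(M\mathcal W)^2\big]+o_P(\sigma).$$
Moreover,
$$-\tfrac12\operatorname{tr}(M\mathcal W)^2=\operatorname{tr}(M_1WM_2W^*)-\operatorname{Re}\operatorname{tr}(M_0^*W)^2,$$
and the last term is $O(\chi)=o(\sigma)$ in $L^2$.

Work in eigenbases of $M_1$ and $M_2$. Let $\pi_{ij}$ be the products of their eigenvalues, with $\pi_{11}$ the largest. Then
$$\mathcal I-\mu=\sum_{i,j}\Big[\pi_{ij}(|W_{ij}|^2-1)-2\operatorname{Re}\big(\overline{(M_0)_{ij}}\,W_{ij}\big)\Big]+o_P(\sigma).$$
Since $\pi_{11}^2\le\varepsilon\le\chi^2+\pi_{11}\sqrt{\alpha\beta}$, condition (b) is equivalent to $\pi_{11}/\sigma\to0$.

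The summands are independent, with characteristic functions
$$(1-\mathrm it\pi_{ij})^{-1}\exp\Big(-\mathrm it\pi_{ij}-\frac{t^2|(M_0)_{ij}|^2}{1-\mathrm it\pi_{ij}}\Big).$$
If $\pi_{11}/\sigma\to0$, their product at $t/\sigma$ tends to $e^{-t^2/2}$. Also $\sigma_*\sim\sigma$, so (c) holds.

Otherwise, along a subsequence, the $(1,1)$ summand divided by $\sigma$ has a nonconstant limit that is bounded below. The independent remainder is tight. By Cramér's decomposition theorem, $(\mathcal I-\mu)/\sigma$ has a nondegenerate, non-Gaussian subsequential limit. The convergence of types theorem then excludes (a). ∎

### G. Regularization

Evaluate $\alpha,\beta,\chi,\Delta,\varepsilon$ on $G(0;a,b)$ at the minimizer with $ab=r\ge wz$. Write $\Delta(r)$ and $\varepsilon(r)$ for the last two, reserving $\Delta$ and $\varepsilon$ for $r=wz$. On this range, $p\le1$ and $1-\chi=1-p+g$.

**Lemma G.1.** *There is an absolute constant $C$ with the following property. If $J\ge1$ and $(\Delta+\varepsilon)e^{CJ}<1/4$, then some $r>wz$ satisfies*
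$$p\ge\tfrac12,\qquad m(1-p)=J,\qquad|\ln\Delta(r)-\ln(\Delta+\varepsilon)|\le CJ,\qquad\ln r\le\ln(1/\varepsilon)+CJ.$$

*Proof. Step 1: pointwise bounds.* We have $r^2(g^2-\alpha\beta)=rge-e_1e_2$ and $rg=(A+e)/2$. Thus
$$\Delta(r)\ge(1-p)^2+2(1-p)g+\frac{e(A+e)}{4r^2}.\tag{18}$$
Put $h=\|N_0\|_4^2$ and $h_i=\|N_i\|_4^2$. By (5), $h^2\le A_i$ and $h_i\le\min\{A_i,\sqrt{A_i}\}$. Hence
$$r^2\varepsilon(r)=h^2+h_1h_2\le2rg.\tag{19}$$
We claim that
$$A\le Cr^2\big(\Delta(r)+\varepsilon(r)\big).\tag{20}$$

The formulas for $E_1,E_2$ give $\sqrt{A_i}\le h_i+h+e$. By symmetry assume $A_1\ge A_2$, and note that $A_2\ge A_1-e$. If $e\ge1/8$ or $h+e\ge\sqrt{A_1}/4$, then (20) follows from (18) and (19).

Otherwise $A_1\ge h_1>\frac34\sqrt{A_1}$, so $A_1>9/16$ and $A_2\ge\frac79A_1$. Then $h_2\ge\frac12\sqrt{A_1}$ and $h_1h_2\ge\frac38A_1$. This proves (20) in the remaining case.

*Step 2: derivatives.* From (3), (5) and (7),
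$$0\le-\dot\chi\le2A/r,\qquad|\dot\alpha|\le2\alpha,\qquad|\dot\beta|\le2\beta.$$
Since $\alpha\beta\le gA/r$, (20) gives
$$|\dot\Delta(r)|\le8(1-\chi)A/r\le Cr(1-\chi)\big(\Delta(r)+\varepsilon(r)\big).$$
Similarly,
$$\|\dot G_0\|_4\le(\|N_1\|+\|N_2\|)\|G_0\|_4,\qquad\|\dot G_1\|_4\le\|N_1\|\|G_1\|_4+b\|G_0\|_4^2,$$
and symmetrically for $G_2$. Using $\|N_i\|_4^2\le A_i\le r(1-\chi)$, we obtain
$$|\dot\varepsilon(r)|\le C\sqrt{r(1-\chi)}\;\varepsilon(r).$$

*Step 3: integration.* Let $r_1$ be the first point at which $m(1-p)=J$ or $p=1/2$. By (7),
$$\int_{wz}^{r_1}(1-\chi)\,dr\le3r_1\big(1-p(r_1)\big)\le6J.$$
Since $1-\chi$ increases, it is at most $12J/r_1$ for $wz\le r\le r_1/2$. Use this bound there, and Cauchy–Schwarz on the remaining interval. It follows that
$$\int_{wz}^{r_1}\sqrt{r(1-\chi)}\;d\ln r\le C\sqrt J.$$
By Step 2, both $\ln\varepsilon(r)$ and $\ln(\Delta(r)+\varepsilon(r))$ change by at most $CJ$ on $[wz,r_1]$.

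The hypothesis and (18) now exclude $p(r_1)=1/2$. So $m(1-p)=J$ at $r_1$, and hence $1-p\ge1/r_1$. By (18) and (19), $\varepsilon(r_1)\le\Delta(r_1)$ and $\varepsilon(r_1)\le2/r_1$. The assertions follow with $r=r_1$. ∎

### H. Diverging variance

**Lemma H.1.** *If $\varepsilon\to0$ and $\Delta\le\varepsilon^{c_0}$ for a fixed $c_0>0$, then (c) holds.*

*Proof.* Put $\ell=\ln(1/\varepsilon)\asymp\sigma_*^2$ and $J=\ell^{2/5}$. Take $r$ from Lemma G.1, with minimizer $(a,b)$, and rescale so that $a=b$. Put $t_*=1/p$ and $w'=pa$.

The channel $Z'=Z+(t_*-1)w'I$ has saddlepoint $(w',w')$ and matrix $M'=G(0;a,a)$. Its mutual information satisfies $\mathcal I'\ge\mathcal I$. Its parameters are
$$\mu'=\Psi(0,r)-p^2r,\qquad\sigma'^2=-\ln\Delta(r)=\sigma_*^2+O(J).$$
Since $\partial_r\Psi=p$, both $\mu$ and $\mu'$ lie within $3J$ of $\Psi(0,r)-r$. Lemma C.1 therefore gives
$$|\mu'-\mu|\le CJ,\qquad\mathbb E\mathcal I\ge\mu'-CJ.\tag{21}$$

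Apply Appendix D to $Z'$. With $s=t_*-t$, its resolvent is $G(W_t;sw',sw')$. We use (5) at this point. At $t=0$, (5) gives $|\Gamma_0|\le p$, so (14) holds.

Put $\kappa=sw'^2$, and use the time $\tau$ defined by $d\tau=dt/s$. As $t$ runs from $0$ to $1$, $\kappa$ decays like $e^{-\tau}$ from $pr$ to $J$. The total duration in $\tau$ is at most $2\ell$.

*Step 1: the drift of $X$.* Let $\eta_i=m_i-\kappa$ and $\eta_\pm=\eta_1\pm\eta_2$. Thus $\eta_1=sw'\xi$ and $\eta_2=sw'\zeta$. By (12) and (5), the $\tau$-drift of $\eta_i$ is $(-A_i\eta_+-e_i\eta_i+\eta_i^2)/\kappa$.

Since $A_1-A_2=\eta_--e_1+e_2$, the drifts of $\eta_+$ and $\eta_-$, multiplied by $\kappa$, are respectively
$$-\Big(A+\frac e2\Big)\eta_+-\frac{e_1-e_2}2\eta_-+\frac{\eta_+^2+\eta_-^2}2\qquad\text{and}\qquad\frac{e_1-e_2}2\eta_+-\frac e2\eta_-.$$
Their quadratic variation rates are $2\|N_1N_0\pm N_0N_2\|_2^2/\kappa$. By (5), these are at most $A/\kappa$ and $e/(4\kappa)$ respectively.

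Let $V=\eta_+^4+\eta_-^4$. Because $|\eta_+\eta_-(\eta_+^2-\eta_-^2)|\le V/2$, the drift of $V$ multiplied by $\kappa$ is at most
$$A(6\eta_+^2-4\eta_+^4)+e\big(\tfrac32\eta_-^2-\eta_-^4\big)+3|\eta_+|V\le3(A+e)+3|\eta_+|V.$$
Stop when $V$ reaches $J^4$, and let $\mathcal B$ be the event that this happens. Until then, $|\eta_i|\le J$ and $m_i\le2\kappa$. So the drift of $V$ is at most $12+3JV/\kappa$. Since $\int(J/\kappa)\,d\tau\le1$, Gronwall's inequality gives
$$\mathbb P(\mathcal B)\le C\ell/J^4=C\ell^{-3/5}.$$
Outside $\mathcal B$,
$$|\mathcal I'-\mu'-\mathcal M_1|\le\int\frac{|\eta_1\eta_2|}\kappa\,d\tau\le J.\tag{22}$$

*Step 2: the quadratic variation.* Before the stopping time, (5) gives
$$\|G\|\le\frac1{sw'},\qquad\|G\|_2^2\le\frac4s,\qquad\chi_t\le\frac2s.$$
By (13), the matrix $Y=\kappa s(\Gamma-\bar\Gamma)$ satisfies
$$dY=\Big(s\bar\Gamma Y+sY\bar\Gamma-2Y+\frac{Y^2}\kappa+O(J)\Big)d\tau+d\mathcal R',\qquad d\langle\mathcal R'\rangle=O(1)\,d\tau.$$
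By (14), the linear part generates contractions for $|\cdot|$ and has norm at most $4$. Applying this to $Y-\mathcal R'$ gives
$$|Y|\le C\ell\,\big(\sup|\mathcal R'|+J\big)+\int\frac{|Y|^2}\kappa\,d\tau.$$
By Doob's inequality, $\sup|\mathcal R'|\le\ell^{2/3}$ with probability tending to one.

As long as $\kappa\ge\ell^3$ and $|Y|\le\ell^2$, the last integral is at most $\ell$. By continuity, with probability tending to one, $|Y|<\ell^2$ throughout the period $\kappa\ge\ell^3$. That period contributes at most $\int(|Y|/\kappa)\,d\tau\le1/\ell$ to $\int|\chi_t-\bar\chi_t|\,dt$.

The remaining period has $\tau$-length $O(\ln\ell)$, and on it $s\chi_t,s\bar\chi_t\le2$. Thus $\langle\mathcal M\rangle_1=\sigma'^2+O(\ln\ell)$ with probability tending to one. The martingale central limit theorem and (22) give
$$(\mathcal I'-\mu')/\sigma_*\Rightarrow\mathcal N(0,1).$$

*Step 3: removing the regularization.* The stopped martingale has mean zero and second moment $O(\ell)$. By (22) and Cauchy–Schwarz,
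$$\mathbb E[(\mathcal I'-\mu')1_{\mathcal B^c}]\le J+C\sqrt{\ell\,\mathbb P(\mathcal B)}\le CJ.$$
Jensen's inequality conditional on $\mathcal B$, together with (11), gives
$$\mathbb E[(\mathcal I'-\mu')1_{\mathcal B}]\le\mathbb P(\mathcal B)\ln\frac{2}{\Delta(r)\,\mathbb P(\mathcal B)}\le CJ.$$
Combining these with (21), the nonnegative variable $\mathcal I'-\mathcal I$ has mean $O(J)=o(\sigma_*)$. Since also $\mu'-\mu=o(\sigma_*)$, (c) follows. ∎

### I. Dominant modes

Put $\theta=\|M_0\|^2+\|M_1\|\|M_2\|$. By (5) and (8), $\varepsilon\le\theta\le2/(wz)$.

**Lemma I.1.** *Every channel satisfies $\mathcal G_2-\mathcal G_1^2\ge c\,\theta^4$, with an absolute constant $c>0$.*

*Proof.* Choose orthonormal bases on the two sides so that
$$\varphi:=(M_1)_{11}(M_2)_{11}+|(M_0)_{11}|^2\ge\theta/2.$$
Note that $\varphi\le\lambda<1$. Let a superscript $\circ$ denote deletion of the first coordinate on both sides.

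The coefficient of $|W_{11}|^2$ in $\det(Z+\mathcal W)$ is $\det(Z^\circ+\mathcal W^\circ)$. Taking the covariance with $|W_{11}|^2$, and then using Jensen's inequality and Lemma C.1, we get
$$(\mathcal G_2-\mathcal G_1^2)^{1/2}\ge e^{-\mu}\,\mathbb E\det(Z^\circ+\mathcal W^\circ)\ge\exp\big(\Psi^\circ(0,r)-r-5-\mu\big),\qquad r=wz.\tag{23}$$
If a side becomes empty, $\Psi^\circ$ is an infimum equal to $\ln\det Z^\circ$, and the last inequality is trivial.

Jacobi's identity gives $L^\circ(0;w,z)=L(0;w,z)+\ln\varphi$. Nonnegativity of the coefficients gives an integer-valued random variable $\iota$ with
$$L^\circ(0;we^y,ze^{-y})-L^\circ(0;w,z)=\ln\mathbb Ee^{y\iota}.$$

Let $N'$ correspond to deleting only the first receive coordinate. Along this hyperbola,
$$L^\circ=L+\ln(N_1)_{11}+\ln(N_2')_{11}-\ln r.$$
At $y=0$, we have $\partial_yL=0$ and $(N_1)_{11}\le r$. The latter implies $(N_2')_{11}\ge\varphi$. By (6) and $E_2'\le N_2'-N_2'^2$,
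$$\mathbb E\iota=\frac{(E_1)_{11}}{(N_1)_{11}}-\frac{(E_2')_{11}}{(N_2')_{11}}\ge-1+\varphi.$$
Symmetrically, $\mathbb E\iota\le1-\varphi$.

For $y\ge1$, integrality gives $\mathbb Ee^{y\iota}\ge\mathbb E(1+\iota)_+\ge\varphi$. The case $y\le-1$ is symmetric. For $|y|\le1$, Jensen's inequality gives $\ln\mathbb Ee^{y\iota}\ge-1$. Hence
$$\Psi^\circ(0,r)\ge L(0;w,z)+2\ln\varphi-1.$$
Substitution in (23) finishes the proof. ∎

**Lemma I.2.** *If $\liminf\varepsilon>0$, then (a) fails.*

*Proof.* We show that a Gaussian limit would force incompatible values on the low and high moments. Rescale so that $w=z$. Then $w$, $z$ and $\|M\|_2$ are bounded.

*Step 1: separating the modes.* Let $s_j(M_0)$ be the singular values of $M_0$ in decreasing order. Pass to a subsequence along which $\chi$ and every $s_j(M_0)$ converge. Put
$$\omega=\lim\chi-\sum_j\lim s_j(M_0)^2\ge0.$$
Since $\chi-\|M_0\|^2\le1-\theta$, we have $\omega<1$.

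Define a block-diagonal projection $\Pi_k$ as follows. Its first block projects onto the span of the $k$ leading eigenvectors of $M_1$ and the $k^2$ leading left singular vectors of $M_0$. Its second block is defined likewise from $M_2$ and the right singular vectors.

Let $F$ be the compression of $M_0$ to the complements of these spans, and put $\mathcal F=\begin{pmatrix}0&F\\-F^*&0\end{pmatrix}$. Then
$$\|M-\Pi_kM\Pi_k-\mathcal F\|_2^2=O(1/k),\qquad\|F\|\le1/k,\qquad\|F\|_2^2=\sum_{j>k^2}s_j(M_0)^2+O(1/k).\tag{24}$$
Indeed, $M_1$ and $M_2$ have bounded trace, so their tails have squared Frobenius norm $O(1/k)$. The tail of $M_0$ has norm at most $1/k$, and each span adds at most $k$ directions to the leading singular vectors.

*Step 2: high moments.* Fix $\delta>0$ with $\omega+2\delta<1$. By (24), some fixed $k_0$ eventually satisfies $\|M\Pi_{k_0}^\perp\|_2^2\le2\omega+\delta$. Apply (10) with $\Pi_{k_0}$, and absorb its prefactors into $e^{\delta\|U\|_2^2}$. Then (9) gives
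$$\limsup\mathcal G_\nu\le(1-\omega-2\delta)^{-\nu^2}e^{C_\delta\nu\ln(2\nu)}.\tag{25}$$
Together with Lemma C.1, this makes $\mathcal I-\mu$ tight.

Suppose (a) holds. By convergence of types, a further subsequence of $\mathcal I-\mu$ converges to $\mathcal N(\mu_0,v_0)$ for some $v_0\ge0$. By (25), all its positive integer exponential moments converge:
$$\mathcal G_\nu\to e^{\nu\mu_0+\nu^2v_0/2}.$$
Letting $\nu\to\infty$ and then $\delta\to0$ in (25), we obtain
$$\lim\mathcal G_2/\mathcal G_1^2=e^{v_0}\le(1-\omega)^{-2}.\tag{26}$$

*Step 3: low moments.* Let $k\to\infty$ slowly enough that $q:=1-\|F\|_2^2\to1-\omega$, and write $\Pi=\Pi_k$.

The function $\det_2(I+\cdot)$ is Lipschitz on Frobenius-bounded sets, uniformly in the dimension [17, Ch. 9]. Also $\|F\|\to0$ and $-\frac12\operatorname{tr}\mathcal X(\mathcal F)^2=\|F\|_2^2\|U\|_2^2$. So (24) gives, for every fixed $U$,
$${\det}_2(I+\mathcal X(M))-{\det}_2(I+\mathcal X(\Pi M\Pi))\,e^{(1-q)\|U\|_2^2}\to0.$$
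By (10) with $\Pi_{k_0}$, both terms are eventually dominated by $C_{\delta,\nu}\,e^{(\omega+2\delta)\|U\|_2^2}$, which is integrable. Taking expectations and rescaling $U$ yields
$$\mathcal G_\nu=q^{-\nu^2}\,\mathbb E\,{\det}_2(I+\mathcal X(\tilde M))+o(1),\qquad\tilde M=q^{-1/2}\,\Pi M\Pi\big|_{\operatorname{ran}\Pi}.\tag{27}$$

We claim that $\tilde M$ is the matrix (2) of a channel. By (5), $M_1\ge zM_0M_0^*$. Taking the trace on the complement of the first span gives $\tilde z:=\operatorname{tr}\tilde M_1\le\sqrt q\,z$. Likewise $\tilde w:=\operatorname{tr}\tilde M_2\le\sqrt q\,w$.

Put $D=\operatorname{diag}(w,z)$. For nonzero $x\in\operatorname{ran}\Pi$,
$$\operatorname{Re}x^*Mx>(Mx)^*D(Mx)\ge(\Pi Mx)^*D(\Pi Mx).$$
Thus the Hermitian part of $\tilde M^{-1}$ exceeds $\sqrt q\,D$. It follows that $\tilde Z=\tilde M^{-1}-\operatorname{diag}(\tilde w,\tilde z)$ has positive definite diagonal blocks. It therefore defines a channel whose saddlepoint is $(\tilde w,\tilde z)$, as claimed.

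The expectation in (27) is the moment $\tilde{\mathcal G}_\nu$ of this channel. Its parameter $\tilde\theta$ is at least $\theta$, and $\tilde{\mathcal G}_1$ is bounded by (25) and (27). Lemma I.1 gives $\tilde{\mathcal G}_2/\tilde{\mathcal G}_1^2\ge1+c$. By (27),
$$\lim\mathcal G_2/\mathcal G_1^2\ge(1+c)(1-\omega)^{-2},$$
which contradicts (26). ∎

### J. Proof of Theorem IV.1

Clearly (c) implies (a).

Suppose (b) fails. Along a subsequence, $\varepsilon\ge c(1-\Delta)$. Along a further subsequence, either $\Delta\to1$ or $\liminf\varepsilon>0$. Lemma F.1 or Lemma I.2 then excludes (a). Thus (a) implies (b).

Now assume (b). It suffices to find, in every subsequence, a further one satisfying (c). Lemma F.1 covers $\Delta\to1$, so we may assume $1-\Delta\ge c$. Note that $\varepsilon\to0$.

We first show that $\vartheta\le\varepsilon^{1/4}$. Rescale so that $\alpha=\beta$. Using $w\|M_1\|\le1$, we have
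$$\|M_1\|^4\le\beta\|M_1\|^2\le w\|M_2\|\|M_1\|^2\le\|M_1\|\|M_2\|\le\varepsilon^{1/2}.$$
The same bound holds for $M_2$, and $\|M_0\|^2\le\varepsilon^{1/2}$. This proves the inequality.

Take $c_0=1/(8C)$, where $C\ge1$ is the constant of Theorem IV.2. Along a subsequence with $\Delta\ge\varepsilon^{c_0}$, the bound of that theorem tends to zero and $\sigma_*\sim\sigma$, so (c) holds. Along a subsequence with $\Delta<\varepsilon^{c_0}$, Lemma H.1 gives (c).

The final assertion of the theorem follows from (c) and convergence of types. ∎
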